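\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Concentration inequalities and iterated duals]{On concentration inequalities and iterated duals of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. M. Braga proved that if a Banach space coarse Lipschitz embeds into a quasi-reflexive $p$-asymptotically uniformly smooth space, then all its duals of even order have the alternating $p$-Banach-Saks property. We give a short, self-contained proof. It rests on an averaging argument which shows that a concentration inequality on the Hamming graphs passes from any Banach space to its bidual with no loss. In particular, the Banach-Saks constant we obtain is the same for all the even duals.
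\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{SectionIntro}

This note is about the way in which the large scale geometry of a Banach space constrains its iterated duals. The link between the two is a concentration phenomenon on the set $[\N]^k$ of increasing $k$-tuples of natural numbers, equipped with the Hamming distance (see Section \ref{SectionPrelim} for terminology).

N. Kalton and L. Randrianarivony discovered this phenomenon for reflexive $p$-asymptotically uniformly smooth ($p$-AUS) spaces (see \cite{KR}, Theorem 4.2). G. Lancien and M. Raja then found a version which holds in every quasi-reflexive $p$-AUS space $Y$. Namely, there is $C>0$ such that each Lipschitz map $f:[\N]^k\to Y$ satisfies
\begin{equation}\label{EqLR}
\|f(\bar n)-f(\bar m)\|\leq C\,\Lip(f)k^{1/p}
\end{equation}
for some $n_1<m_1<\ldots<n_k<m_k$ (see \cite{LR}, Theorem 2.2). Testing \eqref{EqLR} on sums of $k$ vectors shows that a space $X$ which coarse Lipschitz embeds into $Y$ has the alternating $p$-Banach-Saks property. B. M. Braga extended this conclusion to the duals $X^{(2)}=X^{**}$, $X^{(4)}=X^{****}$, and so on.

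\begin{thm}[\cite{Br}, Theorem 1.1]\label{ThmMain}
Suppose that $1<p<\infty$ and that a Banach space $X$ admits a coarse Lipschitz embedding into a quasi-reflexive $p$-AUS Banach space $Y$. Then, for every $\ell\in\N$, the space $X^{(2\ell)}$ has the alternating $p$-Banach-Saks property.
\end{thm}

The difficulty is that the conclusion does not pass to biduals: $c_0$ has the alternating $p$-Banach-Saks property and $\ell_\infty$ does not. The proof in \cite{Br}, which is the only earlier one we know of, carries a sequence in $X^{(2\ell)}$ down to $X$ through $\ell$ layers of nets. For this, inequality \eqref{EqLR} is generalized to products of tuples in arbitrary directed sets. The layers are then described by a statement with $2\ell$ alternating quantifiers, and the two are matched by an inductive selection (see \cite{Br}, Theorem 3.6, Lemmas 3.8 and 3.9, and Theorem 3.10).

We show instead that the concentration inequality itself passes to the bidual. Let $\lambda_p(X)$ be the best constant in the form of \eqref{EqLR} in which each coordinate has its own Lipschitz constant (see Definition \ref{DefiLambda}).

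\begin{thm}\label{ThmBidual}
For every Banach space $X$ and every $p\in(1,\infty)$, we have $\lambda_p(X^{**})=\lambda_p(X)$.
\end{thm}

The proof consists of one construction. A map $F:[\N]^k\to X^{**}$ is replaced by the average of $N$ approximations with values in $X$, each indexed by one new integer coordinate. Integers suffice because $F$ has countable range. Each new coordinate has Lipschitz constant $O(1/N)$, so together they contribute $O(N^{1/p-1})$, which tends to zero. Since $\lambda_p$ is finite for a space $X$ as in Theorem \ref{ThmMain}, that theorem follows by iteration. No directed sets are needed, and only one bidual is handled at a time. Moreover, the resulting Banach-Saks constant does not depend on $\ell$, while the one in \cite{Br} has order $\ell^{1/p}$.

The idea of recording Goldstine approximations in additional coordinates comes from \cite{Br}, where it is applied to the individual terms of a sum. What we add is to approximate an arbitrary map as a whole, on countably many functionals, and to average.

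Section \ref{SectionPrelim} fixes notation, and Section \ref{SectionBidual} proves Theorem \ref{ThmBidual}. Section \ref{SectionCoarse} gives a short account of the argument of Lancien and Raja, and then deduces Theorem \ref{ThmMain}. Thus nothing from \cite{Br} or \cite{LR} is assumed. Apart from elementary duality, we use only the theorems of Banach-Alaoglu, Goldstine and Ramsey. Section \ref{SectionProblems} recalls a question.

\section{Preliminaries}\label{SectionPrelim}

Banach spaces are real, $B_X$ and $\partial B_X$ are the closed unit ball and the unit sphere of $X$, and $X$ is regarded as a subspace of $X^{**}$. The space $X$ is \emph{quasi-reflexive} if $\dim(X^{**}/X)<\infty$. A map $\varphi:X\to Y$ is a \emph{coarse Lipschitz embedding} if, for some $L\geq 1$ and all $x,x'\in X$,
\begin{equation}\label{EqCL}
L^{-1}\|x-x'\|-L\leq\|\varphi(x)-\varphi(x')\|\leq L\|x-x'\|+L.
\end{equation}

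\subsection{Alternating sums and asymptotic smoothness}
Fix $p\in(1,\infty)$ for the rest of the paper. A Banach space $X$ has the \emph{alternating $p$-Banach-Saks property with constant $C$} if, given a sequence $(x_n)_n$ in $B_X$ and $k\in\N$, one can find $n_1<\ldots<n_k$ with
\[\Big\|\sum_{j=1}^k(-1)^jx_{n_j}\Big\|\leq Ck^{1/p}.\]
As this applies to every subsequence, Ramsey's theorem then gives an infinite $\M\subset\N$ such that the inequality holds for all $n_1<\ldots<n_k$ in $\M$.

Write $\cof(Y)$ for the family of closed subspaces of finite codimension in $Y$. The space $Y$ is \emph{$p$-AUS} if there is $c\geq 1$ such that, for all $t>0$,
\begin{equation}\label{EqAUS}
\overline\rho_Y(t):=\sup_{y\in\partial B_Y}\ \inf_{E\in\cof(Y)}\ \sup_{h\in B_E}\|y+th\|-1\leq ct^p.
\end{equation}
The last supremum is often taken over $\partial B_E$. By convexity, this makes no difference.

\subsection{Interlaced limits}
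Fix a nonprincipal ultrafilter $\cU$ on $\N$. All limits in integer variables written with the symbol $\lim$ are taken along $\cU$. For bounded real functions of $(\bar n,\bar m)\in[\N]^k\times[\N]^k$, put
\[\lim_{\bar n,\bar m}=\lim_{n_1}\lim_{m_1}\ldots\lim_{n_k}\lim_{m_k}.\]
This operation is linear and monotone, and it commutes with continuous functions. It depends only on the values at \emph{interlaced} pairs, i.e., those with $n_1<m_1<\ldots<n_k<m_k$. For a bounded map $f:[\N]^k\to X$ and $j\leq k$, let
\begin{align*}
\Delta(f)&=\lim_{\bar n,\bar m}\|f(\bar n)-f(\bar m)\|,\\
\Lip_j(f)&=\sup\big\{\|f(\bar n)-f(\bar m)\|\ \big|\ n_i=m_i\text{ for all }i\neq j\big\}.
\end{align*}
If $X$ is finite dimensional, then $\Delta(f)=0$. Indeed, in that case $x=\lim_{n_1}\ldots\lim_{n_k}f(\bar n)$ exists in norm, and both $\|f(\bar n)-x\|$ and $\|f(\bar m)-x\|$ have limit zero.

\begin{defi}\label{DefiLambda}
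For a Banach space $X$, let $\lambda_p(X)$ be the least $\lambda\geq 0$ such that
\[\Delta(f)\leq\lambda\Big(\sum_{j=1}^k\Lip_j(f)^p\Big)^{1/p}\]
for all $k\in\N$ and all bounded $f:[\N]^k\to X$. If there is no such $\lambda$, let $\lambda_p(X)=\infty$.
\end{defi}

Inequalities with one weight per coordinate appear in \cite{KR}, Theorem 6.1, and \cite{LR}, Theorem 2.4. The condition $\lambda_p(X)<\infty$ is an ultrafilter form of the property called $\mathrm{HIC}_{p,d}$ by A. Fovelle \cite{Fo}.

\section{Concentration inequalities and biduals}\label{SectionBidual}

We need to approximate finitely many points of $X^{**}$ without increasing their mutual distances. This is a weak form of the principle of local reflexivity. We derive it from Goldstine's theorem in the manner of D. Dean \cite{De}.

\begin{lemma}\label{LemmaGoldstine}
Let $S\subset X^{**}$ and $\Phi\subset X^*$ be finite sets with $0\in S$, and let $\eps>0$. There is a $1$-Lipschitz map $T:S\to X$ such that $T(0)=0$ and $|\langle T(z)-z,x^*\rangle|\leq\eps$, for all $z\in S$ and $x^*\in\Phi$.
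\end{lemma}

\begin{proof}
Let $\Lip_0(S,X)=X^{S\setminus\{0\}}$ be the space of maps $S\to X$ vanishing at $0$, normed by the Lipschitz constant. The operator
\[J:T\mapsto\Big(\frac{T(z)-T(w)}{\|z-w\|}\Big)_{z\neq w\in S}\]
embeds it isometrically into a finite $\ell_\infty$-sum of copies of $X$. So $J^{**}$ is also isometric, and it is given by the same formula because $J$ is a finite matrix of scalars. Hence $\Lip_0(S,X)^{**}=\Lip_0(S,X^{**})$ isometrically, and its weak$^*$ topology is that of pointwise weak$^*$ convergence. Apply Goldstine's theorem to the inclusion $S\to X^{**}$, which lies in the unit ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBidual}]
Since $X\subset X^{**}$, we only have to show $\lambda_p(X^{**})\leq\lambda_p(X)$, and we may assume $\lambda_p(X)<\infty$. Let $F:[\N]^k\to X^{**}$ be bounded in norm by $M$. Choose a sequence $(x_r^*)_r$ in $B_{X^*}$ such that $\|z\|=\sup_r\langle z,x^*_r\rangle$ for each of the countably many vectors $z=F(\bar n)-F(\bar m)$. For $u\in\N$, let $T_u$ be given by Lemma \ref{LemmaGoldstine} with
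\[S=\{0\}\cup\{F(\bar n)\mid n_k<u\},\qquad\Phi=\{x_1^*,\ldots,x_u^*\},\qquad\eps=1/u.\]
Fix $N\in\N$ and define $f:[\N]^{k+N}\to X$ by
\[f(\bar n,\bar u)=\frac1N\sum_{i=1}^NT_{u_i}(F(\bar n)),\qquad n_1<\ldots<n_k<u_1<\ldots<u_N.\]
Every $T_u$ is $1$-Lipschitz, so $\Lip_j(f)\leq\Lip_j(F)$ for $j\leq k$. Each vector $T_{u_i}(F(\bar n))$ has norm at most $M$, and changing $u_i$ affects only one of them. So $f$ is bounded and $\Lip_{k+i}(f)\leq 2M/N$ for $i\leq N$.

On the other hand, whenever $u_1,v_1\geq r$,
\[\|f(\bar n,\bar u)-f(\bar m,\bar v)\|\geq\langle F(\bar n)-F(\bar m),x_r^*\rangle-\frac1{u_1}-\frac1{v_1}.\]
Take $\lim_{\bar u,\bar v}$, then the supremum over $r$, and then $\lim_{\bar n,\bar m}$. This gives $\Delta(f)\geq\Delta(F)$. Therefore
\[\Delta(F)\leq\lambda_p(X)\Big(\sum_{j=1}^k\Lip_j(F)^p+\frac{(2M)^p}{N^{p-1}}\Big)^{1/p},\]
and it remains to let $N\to\infty$.
\end{proof}

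\section{Coarse Lipschitz embeddings into quasi-reflexive spaces}\label{SectionCoarse}

Throughout this section, $Y$ is a Banach space satisfying \eqref{EqAUS}, and $K=1+c\geq 2$.

\subsection{The inequality of Lancien and Raja}
The next two results, and the ideas of their proofs, are from \cite{LR}, Proposition 2.1 and Theorem 2.4. As in \cite{KR}, Theorem 4.2, we work directly with $p$-th powers, so that Orlicz norms are not needed.

\begin{lemma}\label{LemmaAUS}
Let $w\in Y^{**}$ and $a\geq 0$. If the vectors $h_{u,v}\in aB_{Y^{**}}$ satisfy $\lim_u\lim_vh_{u,v}=0$ in the weak$^*$ topology, then
\[\lim_u\lim_v\|w+h_{u,v}\|\leq(\|w\|^p+K^pa^p)^{1/p}+2\dist(w,Y).\]
\end{lemma}

\begin{proof}
First, for all $t>0$,
\begin{equation}\label{EqPower}
(1+\overline\rho_Y(t))^p<1+K^pt^p.
\end{equation}
For $t\leq1$, this holds because $(1+ct^p)^p\leq(1-t^p)+t^pK^p$, by convexity of $s\mapsto(1+cs)^p$. For $t\geq1$, it holds because $1+\overline\rho_Y(t)\leq 1+t\leq Kt$.

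Let $y\in Y$ and $R=(\|y\|^p+K^pa^p)^{1/p}$. There is $E\in\cof(Y)$ with $y+aB_E\subset RB_Y$. This is trivial if $y=0$ or $a=0$, and otherwise it follows from \eqref{EqPower} with $t=a/\|y\|$. By Goldstine's theorem, taking weak$^*$ closures gives $y+aB_{E^{\perp\perp}}\subset RB_{Y^{**}}$. Since $\|h_{u,v}\|\leq a$,
\[\dist(h_{u,v},aB_{E^{\perp\perp}})\leq2\dist(h_{u,v},E^{\perp\perp})=2\big\|h_{u,v}|_{E^\perp}\big\|,\]
and the right side has limit zero because $E^\perp$ is finite dimensional. Hence
\[\lim_u\lim_v\|y+h_{u,v}\|\leq(\|y\|^p+K^pa^p)^{1/p}.\]
Replacing $y$ by $w$ changes each side by at most $\|w-y\|$. Take the infimum over $y\in Y$.
\end{proof}

\begin{prop}\label{PropLR}
If $Y$ is quasi-reflexive, then $\lambda_p(Y)\leq2K$.
\end{prop}

\begin{proof}
We show by induction on $k$ that $\Delta(f)^p\leq(2K)^p\sum_{j=1}^k\Lip_j(f)^p$ for all bounded $f:[\N]^k\to Y^{**}$. For $k=1$, we have $\Delta(f)\leq\Lip_1(f)$. Let $k>1$ and, for $\bar n\in[\N]^{k-1}$, let $g(\bar n)=\lim_uf(\bar n,u)$ in the weak$^*$ topology. As closed balls are weak$^*$ closed, $\Lip_j(g)\leq\Lip_j(f)$ for $j<k$, and $\|f(\bar n,u)-g(\bar n)\|\leq\Lip_k(f)$.

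Fix $\bar n,\bar m\in[\N]^{k-1}$ and apply Lemma \ref{LemmaAUS} with
\[w=g(\bar n)-g(\bar m),\qquad h_{u,v}=f(\bar n,u)-f(\bar m,v)-w,\qquad a=2\Lip_k(f).\]
If $Q:Y^{**}\to Y^{**}/Y$ denotes the quotient map, we get
\[\lim_u\lim_v\|f(\bar n,u)-f(\bar m,v)\|\leq\big(\|g(\bar n)-g(\bar m)\|^p+K^pa^p\big)^{1/p}+2\|Qg(\bar n)-Qg(\bar m)\|.\]
Now take $\lim_{\bar n,\bar m}$. Since $Y^{**}/Y$ is finite dimensional, $\Delta(Q\circ g)=0$. So
\[\Delta(f)^p\leq\Delta(g)^p+(2K)^p\Lip_k(f)^p,\]
and the induction hypothesis for $g$ completes the proof.
\end{proof}

\subsection{Alternating sums in the iterated duals}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $\varphi:X\to Y$ satisfy \eqref{EqCL}. Given a bounded $f:[\N]^k\to X$ and $t>0$, apply Proposition \ref{PropLR} to the bounded map $f_t(\bar n)=\varphi(tf(\bar n))/t$. This gives
\[\frac{\Delta(f)}{L}-\frac Lt\leq\Delta(f_t)\leq2K\Big(\sum_{j=1}^k\Big(L\,\Lip_j(f)+\frac Lt\Big)^p\Big)^{1/p}.\]
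Letting $t\to\infty$, we see that $\lambda_p(X)\leq2KL^2$. By Theorem \ref{ThmBidual}, $\lambda_p(X^{(2\ell)})\leq2KL^2$ for all $\ell\in\N$.

Let $(z_n)_n$ be a sequence in the unit ball of $X^{(2\ell)}$, let $k\in\N$ and put $s=\lceil k/2\rceil$. The map $F(\bar n)=z_{n_1}+\ldots+z_{n_s}$ on $[\N]^s$ has $\Lip_j(F)\leq2$ for all $j$, so $\Delta(F)\leq4KL^2s^{1/p}$. Hence there are $n_1<m_1<\ldots<n_s<m_s$ such that
\[\|z_{n_1}-z_{m_1}+\ldots+z_{n_s}-z_{m_s}\|\leq4KL^2s^{1/p}+1.\]
If $k$ is odd, drop the last term, which costs at most $1$. We obtain an alternating sum of length $k$ and norm at most $(4KL^2+2)k^{1/p}$. So $X^{(2\ell)}$ has the alternating $p$-Banach-Saks property with constant $4KL^2+2$.
\end{proof}

\section{An open problem}\label{SectionProblems}

We do not know the answer to the following question of Braga (see \cite{Br}, Problem 8.4).

\begin{problem}
Is every space $X$ which satisfies the hypothesis of Theorem \ref{ThmMain} quasi-reflexive?
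\end{problem}

A positive answer would have to use more than the finiteness of $\lambda_p(X)$, since Fovelle found spaces with $\mathrm{HIC}_{p,d}$ which are not quasi-reflexive (see \cite{Fo}, Theorem 1.1 and the discussion after it).

\end{document}
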